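\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pospoly}{\mathbb{P}^{+}}

\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{motivating-example}{Motivating Example}
\newtheorem*{notation}{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{operation}{Operation}
\newtheorem{construction}{Construction}

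\begin{document}

\title{Computing Real Numbers with Large-Population Protocols Having
Independent Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Huls \cite{HH22} showed that large-population protocols (LPPs),
when allowed infinitely many equilibria, compute exactly those numbers in
$[0,1]$ that general-purpose analog computers (GPACs) and chemical reaction
networks (CRNs) compute. Their proof, completed by Chen and Huang
\cite{Ripple}, encodes a GPAC as a CRN, filters its output, passes it
through four stages, and derandomizes the result.

In this paper, we give a self-contained proof in two short stages. A change
of variables and of time moves the GPAC into the unit cube. A single
deterministic rule then simulates it: an agent overwrites one of its bits
with a Boolean function of its partner's state. The bits of a random agent
stay \emph{independent}, so one meeting evaluates a polynomial of any
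degree. The resulting protocols are one-way, start from the uniform
distribution, and are built without any bound on the GPAC's variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Numbers Computed by GPACs and CRNs}
One way to compare analog models is to ask which real numbers they can
approach from a finite description. Shannon's general-purpose analog
computer (GPAC) \cite{Shannon41} is, in its modern form \cite{GC03}, a
system of polynomial ordinary differential equations (ODEs). With rational
coefficients and initial values, it computes $\alpha$ if a designated
variable tends to $\alpha$. A mass-action chemical reaction network (CRN) is
a GPAC obeying a sign condition. Huang, Klinge, and Lathrop \cite{HKL19}
showed that this condition costs no computing power, and that both models
reach $e$ and $\pi$.

\subsection{Large-Population Protocols}
In a population protocol \cite{AAER07}, finite-state agents meet in random
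pairs and update their states. Bournez, Fraigniaud, and Koegler \cite{BFK12}
let the population tend to infinity and took as output the limiting fraction
of agents in marked states. They required finitely many equilibria, and
their large-population protocols (LPPs) compute only algebraic numbers.
Huang and Huls \cite{HH22} replaced that requirement by a prescribed
rational initial distribution, and recovered the full power of GPACs.

The difficulty is that the ODE of a protocol is very special. It is
quadratic, it conserves mass, its coefficients obey sign conditions, and it
has no adjustable rate constants. The following variation on the opening
example of \cite{HH22} suggests how to avoid dealing with these constraints
one at a time.

\begin{motivating-example}
Give each agent two bits $(w_1,w_2)$ and a permanent ticket, $1$ or $2$.
Start with the eight states equally frequent. An agent that observes a
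partner with ticket $1$ clears its own first bit. An agent that observes a
partner with ticket $2$ and bits $(w_1,w_2)$ sets its own second bit to
$(1-w_1)w_2$.

The value written never depends on the agent receiving it. As a result, the
two bits of a random agent remain independent, and their means obey
\[
  y_1'=\tfrac12(0-y_1),\qquad
  y_2'=\tfrac12\big((1-y_1)y_2-y_2\big)=-\tfrac12y_1y_2 .
\]
Hence $y_2(t)\to\frac12e^{-1/2}$, a transcendental number.
\end{motivating-example}

Here the product $y_1y_2$ comes from two bits of \emph{one} agent. Longer
words give products of any degree, although agents still meet in pairs.

\subsection{Computing with Independent Bits}
We turn this example into a new proof of the theorem of Huang and Huls.

\begin{main-theorem}
For $\alpha\in[0,1]$, the following are equivalent:
\textup{(a)} a GPAC computes $\alpha$;
\textup{(b)} an LPP computes $\alpha$;
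\textup{(c)} a bounded CRN computes $\alpha$.
\end{main-theorem}

Bounded GPACs and arbitrary CRNs lie between (c) and (a), so they compute
the same numbers too. The LPP that we construct is deterministic, only one
agent changes state in each meeting, and all states are initially equally
frequent. The proof uses calculus, finite probability, and the basic theory
of ODEs.

\subsubsection*{Related work:}
The closest proof is the original one \cite{HH22}, as repaired and
formalized in Lean by Chen and Huang \cite{Ripple}. It reaches a
deterministic protocol from a bounded GPAC in seven steps:
(1)~the dual-rail encoding of \cite{HKL19};
(2)~a filter, added in \cite{Ripple}, that keeps the output below $1$;
(3)~reduction to degree two;
(4)~rescaling and time dilation, giving a conservative cubic form;
(5)~a self-product, giving a quadratic form with the required signs;
(6)~conversion to a probabilistic protocol; and
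(7)~the derandomization lemma of \cite{BFK12}.
Unbounded GPACs first need the surrogate compilation of \cite{CH26}. Our
proof keeps a filter, a change of coordinates, and a time dilation. One
transition rule replaces everything else.

Several ingredients are borrowed. Our filter is a two-sided version of the
filter $y'=(x-y)(U-y)$ of \cite{Ripple}. Replacing variables by bounded ones
and clearing denominators through a change of time is the idea behind
\cite{CH26}. Product distributions on pairs of states occur in the product
protocols of \cite{HH22}. Making a coin of prescribed bias from other coins
is the Bernoulli factory problem \cite{KO94}, and our test for two unequal
bits goes back to von Neumann \cite{vN51}. Such factories generate drifts in
population genetics \cite{KLS23}, and polynomial drifts arise similarly in
the urns of Albenque and Gerin \cite{AG12}. In those models the coins belong
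to many different individuals. Drawing randomness from a partner's state is
familiar from \cite{BFK12} and from synthetic coins \cite{AAEGR17}. What we
add is the observation that overwriting keeps all the coins of a single
agent exactly independent, so that a deterministic pairwise rule can run the
whole factory.

Section~\ref{sec:prelim} defines the models and proves the easy direction.
Section~\ref{sec:main} gives the two-stage translation and its corollaries.
Section~\ref{sec:conclusion} discusses its cost and some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{GPACs, CRNs, and Their ODEs}
\begin{notation}
We write $\pospoly$ for the polynomials with nonnegative rational
coefficients, and $e_r$ for the unit vector of coordinate $r$.
\end{notation}

\begin{definition}[GPAC and CRN]
A \emph{GPAC} is a problem $\bx'=\bp(\bx)$, $\bx(0)\in\Q^n$, with
$p_1,\dots,p_n\in\Q[\bx]$, whose solution exists on $[0,\infty)$. It is
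\emph{bounded} if this solution is bounded, and it \emph{computes} $\alpha$
if $x_1(t)\to\alpha$ as $t\to\infty$. It is a \emph{CRN} if $\bx(0)\ge0$ and
each $p_i$ equals $f-x_ig$ for some $f,g\in\pospoly$.
\end{definition}

This is the usual description of mass-action systems \cite{HT81}, whose
solutions stay nonnegative. Some authors also require a CRN to start at
zero. Corollary~\ref{cor:zero} covers that convention.

\subsection{Protocols and the Numbers They Compute}
\begin{definition}[LPP \cite{BFK12,HH22}]\label{def:lpp}
An \emph{LPP} consists of a finite state set $Q$ and a transition function
$(\delta_1,\delta_2):Q^2\to Q^2$ on ordered pairs. Its \emph{balance
equation} is
\begin{equation}\label{eq:balance}
  \bz'=b(\bz):=\sum_{r,s\in Q}z_rz_s
  \big(e_{\delta_1(r,s)}+e_{\delta_2(r,s)}-e_r-e_s\big).
\end{equation}
It \emph{computes} $\alpha$ if, for some probability vector $\bz(0)$ with
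positive rational entries and some set $M\subseteq Q$ of marked states, the
solution satisfies $\sum_{r\in M}z_r(t)\to\alpha$.
\end{definition}

The solution is a probability vector at all times. As in
\cite{HH22,Ripple}, the population limit is taken before the time limit.
Kurtz's theorem \cite{Kurtz72} motivates this definition, but we only work
with \eqref{eq:balance}.

An LPP is \emph{one-way} if $\delta_2(r,s)=s$ for all $r,s$. We then call
the first agent the \emph{observer} and the second its \emph{partner}. (This
is the immediate observation model of \cite{AAER07}.) The partner's terms in
\eqref{eq:balance} cancel, which gives the following.

\begin{observation}\label{obs:oneway}
In a one-way LPP, draw an observer and a partner independently from a
distribution $\bz$. After they meet, the observer's state has distribution
$\bz+b(\bz)$.
\end{observation}

\subsection{A Basic Result}
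\begin{lemma}\label{lem:easy}
If an LPP computes $\alpha$, then a bounded CRN computes $\alpha$.
\end{lemma}
\begin{proof}
Component $r$ of $b(\bz)$ is a polynomial in $\pospoly$ minus
$2z_r\sum_sz_s$, so \eqref{eq:balance} is a bounded CRN. Add an output
species with $m'=\sum_{r\in M}z_r-m$ and $m(0)=0$. Then
$m(t)=\int_0^te^{\sigma-t}\sum_{r\in M}z_r(\sigma)\,d\sigma$ lies in $[0,1]$
and tends to $\alpha$.
\end{proof}

\section{Translating GPACs into One-Way Protocols}\label{sec:main}

\subsection{Construction Overview}
It remains to pass from a GPAC to an LPP. We use one intermediate form. A
\emph{logistic system} is a solution
$\by=(y_0,\dots,y_n):[0,\infty)\to(0,1)^{n+1}$ of equations
\begin{equation}\label{eq:logistic}
  y_i'=y_i(1-y_i)\,q_i(\by),\qquad y_i(0)=\tfrac12,\qquad q_i\in\Z[\by].
\end{equation}
The degrees of the $q_i$ and the signs of their coefficients are arbitrary.
\begin{itemize}
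  \item Input: any GPAC with $x_1\to\alpha\in[0,1]$.
  \item Stage 1: a logistic system with $y_0\to\alpha$.
  \item Stage 2: a one-way LPP whose marked fraction is $y_0$, slowed by a
  constant factor.
\end{itemize}

\subsection{Basic Operations}
The output of a GPAC may leave $[0,1]$ before it converges. The first
operation removes these excursions.

\begin{operation}[Filtering]\label{op:filter}
Let $x:[0,\infty)\to\R$ be continuous, with limit $\alpha\in[0,1]$. Then the
solution of
\[
  u'=u(1-u)(x-u),\qquad u(0)=\tfrac12,
\]
stays in $(0,1)$ for all $t\ge0$ and tends to $\alpha$.
\end{operation}
\begin{proof}
The constants $0$ and $1$ solve the equation, so $u$ stays strictly between
them and exists for all time. Let $\alpha<\beta<1$. From some time on,
$x\le(\alpha+\beta)/2$, and then
\[
  \Big(\log\frac{u}{1-u}\Big)'=x-u\le-\frac{\beta-\alpha}{2}
  \qquad\text{whenever }u\ge\beta .
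\]
So $u$ gets below $\beta$ in finite time and cannot return to it. Hence
$\limsup u\le\alpha$, which is also trivially true for $\alpha=1$. The pair
$(1-x,1-u)$ satisfies the same equation, so likewise $\liminf u\ge\alpha$.
\end{proof}

The second operation lets us clear denominators.

\begin{operation}[Time Dilation]\label{op:time}
Let $\bu:[0,\infty)\to(0,1)^{n+1}$ solve $\bu'=\bF(\bu)$, and let $h$ be a
polynomial that is positive on $(0,1)^{n+1}$. Then $\by=\bu\circ\tau$ solves
$\by'=h(\by)\bF(\by)$ for some increasing bijection $\tau$ of $[0,\infty)$.
\end{operation}
\begin{proof}
On the cube, $h$ is at most some constant $H$. Thus
$s\mapsto\int_0^sd\sigma/h(\bu(\sigma))$ has a continuous derivative that is
at least $1/H$, and is a bijection of $[0,\infty)$. Its inverse $\tau$
satisfies $\tau'=h(\bu(\tau))$. Now apply the chain rule.
\end{proof}

\subsection{Stage 1: Conversion to Logistic Systems}
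\begin{theorem}\label{thm:stage1}
If a GPAC computes $\alpha\in[0,1]$, then some logistic system has
$y_0(t)\to\alpha$.
\end{theorem}
\begin{proof}
Let $u_0$ be the result of applying Operation~\ref{op:filter} to $x_1$. The
function
\[
  \varphi(u)=\frac1{1-u}-\frac1u,\qquad\text{with}\quad
  \varphi'(u)=\frac{u^2+(1-u)^2}{u^2(1-u)^2}>0,
\]
is a diffeomorphism from $(0,1)$ onto $\R$, and $\varphi(\frac12)=0$. Define
$u_1,\dots,u_n$ by $x_i=x_i(0)+\varphi(u_i)$. For $0\le i\le n$ we then have
$u_i(0)=\frac12$ and $u_i'=u_i(1-u_i)f_i$, where
\[
  f_0=x_1-u_0,\qquad
  f_i=\frac{u_i(1-u_i)}{u_i^2+(1-u_i)^2}\;p_i(\bx)\quad(1\le i\le n).
\]
Substitute $x_j=x_j(0)+\varphi(u_j)$ and take a common denominator. This
gives $f_i=q_i(\bu)/h(\bu)$, where $q_i\in\Z[\bu]$ and $h$ is a positive
integer times a product of factors $u_j$, $1-u_j$, and $u_j^2+(1-u_j)^2$
with $j\ge1$. All these factors are positive on the open cube. By
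Operation~\ref{op:time}, $\by=\bu\circ\tau$ solves \eqref{eq:logistic}, and
$y_0(t)=u_0(\tau(t))\to\alpha$.
\end{proof}

\subsection{Stage 2: Conversion to Deterministic Protocols}
We represent each $y_i$ by several independent bits of mean $y_i$. Most of
them serve to evaluate monomials, and two spare ones supply the factor
$y_i(1-y_i)$.

\begin{construction}\label{con:protocol}
Given a logistic system, let $d$ bound the degree of every $q_i$ in every
variable. The set of \emph{addresses} is
$A=\{0,\dots,n\}\times\{1,\dots,d+2\}$, and a \emph{word} is an element
$w\in\{0,1\}^A$. Obtain $\hat q_i(w)$ from $q_i$ by replacing, in each
monomial, the power $y_j^k$ with $w_{j,1}\cdots w_{j,k}$. Choose an integer
$K\ge1$ with $|\hat q_i(w)|\le K$ for all $i$ and $w$, and put
\[
  g_i(w)=K\,(w_{i,d+1}+w_{i,d+2})+w_{i,d+1}(1-w_{i,d+2})\,\hat q_i(w).
\]
When the two spare bits are $00$, $01$, $10$, $11$, this equals $0$, $K$,
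$K+\hat q_i(w)$, $2K$, respectively. So $g_i(w)\in\{0,1,\dots,2K\}$.
\begin{itemize}
  \item \emph{States.} An agent holds a word and a \emph{ticket} from
  $L=A\times\{1,\dots,2K\}$. Thus $Q=\{0,1\}^A\times L$.
  \item \emph{Rule.} Suppose the partner has word $w$ and ticket $(a,c)$,
  where $a=(i,k)$. The observer sets its own bit at address $a$ to $1$ if
  $c\le g_i(w)$, and to $0$ otherwise. Nothing else changes.
  \item \emph{Start and output.} The initial distribution is uniform on
  $Q$. A state is marked if its bit at address $(0,1)$ is $1$.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm:stage2}
In Construction~\ref{con:protocol}, the marked fraction at time $t$ is
exactly $y_0(t/|L|)$.
\end{theorem}
\begin{proof}
For $\theta\in[0,1]^A$, let $Z(\theta)$ be the distribution on $Q$ under
which the ticket and all bits are independent, the ticket is uniform, and
bit $a$ has mean $\theta_a$:
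\[
  Z(\theta)_{w,\ell}=\frac1{|L|}\prod_{a\in A}
  \big(w_a\theta_a+(1-w_a)(1-\theta_a)\big).
\]
Note that $Z$ is affine in each $\theta_a$ separately. Put
$\theta_{i,k}(t)=y_i(t)$. Fix $t$, and draw an observer and a partner
independently from $Z(\theta)$, where $\theta=\theta(t)$.

The bits of the partner's word $w$ are independent, so
$\E\,\hat q_i(w)=q_i(\by)$. The spare bits do not occur in $\hat q_i$, so by
\eqref{eq:logistic},
\[
  \E\,g_i(w)=2Ky_i+y_i(1-y_i)\,q_i(\by)=2Ky_i+y_i' .
\]
Condition on the address $a=(i,k)$ on the partner's ticket. Since $c$ is
uniform on $\{1,\dots,2K\}$ and independent of $w$, the bit written has mean
$\E\,g_i(w)/(2K)=\theta_a+\theta_a'/(2K)$. \emph{This bit depends on the
partner alone, so it is independent of the observer's ticket and other
bits.} The observer's new state therefore has conditional distribution
\[
  Z\Big(\theta+\frac{\theta_a'}{2K}\,e_a\Big)
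  =Z(\theta)+\frac{\theta_a'}{2K}\,
   \frac{\partial Z}{\partial\theta_a}(\theta),
\]
with exact equality because $Z$ is affine in $\theta_a$. Average over $a$.
Observation~\ref{obs:oneway} and the chain rule give
\[
  b\big(Z(\theta)\big)
  =\frac1{2K|A|}\sum_{a\in A}\theta_a'\,
   \frac{\partial Z}{\partial\theta_a}(\theta)
  =\frac1{|L|}\,\frac{d}{dt}Z(\theta(t)).
\]
Hence $\bz(t)=Z(\theta(t/|L|))$ solves the balance equation. It starts at
the uniform distribution because every $y_i(0)=\frac12$, so by uniqueness it
is the trajectory of the protocol. Its marked fraction is
$\theta_{0,1}(t/|L|)=y_0(t/|L|)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorems~\ref{thm:stage1} and~\ref{thm:stage2} show that (a) implies (b).
Lemma~\ref{lem:easy} shows that (b) implies (c). Every CRN is a GPAC, so (c)
implies (a).
\end{proof}

\begin{remark}
If the GPAC is bounded, then $u_1,\dots,u_n$ stay in a compact subset of
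$(0,1)$, so $\tau'=h(\bu(\tau))$ is bounded away from zero. The protocol
then follows the filtered output $u_0$ with at most a linear slowdown, the
same cost as the time dilation in \cite{HH22}.
\end{remark}

The number that Bournez et al.\ asked about in \cite{BFK12} can now be read
off its most obvious GPAC, even though that GPAC is unbounded.

\begin{corollary}[\cite{HH22}]
LPPs compute $\pi/4$ and every algebraic number in $[0,1]$.
\end{corollary}
\begin{proof}
The system $x_1'=x_2/2$, $x_2'=-2x_2^2x_3$, $x_3'=1$, started at $(0,1,0)$,
has $x_1=\frac12\arctan t$. An algebraic $\alpha$ is a simple root of its
minimal polynomial $P$, whose sign we choose so that $P'(\alpha)<0$. Then
$x'=P(x)$ converges to $\alpha$ from any sufficiently close rational.
\end{proof}

Finally, the theorem does not depend on how CRNs are initialized. This is
due to Huang, Klinge, and Lathrop \cite{HKL19} and was not used above. We
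include the argument for completeness.

\begin{corollary}\label{cor:zero}
In the Main Theorem, the bounded CRN may be required to have zero initial
values and integer coefficients.
\end{corollary}
\begin{proof}
For $\alpha=0$ take $x_1'=0$. Otherwise let $\bx$ be a bounded GPAC that
computes $\alpha>0$. Write $p_i(\bx(0)+\bx^+-\bx^-)=P_i^+-P_i^-$ with
$P_i^\pm\in\pospoly$, and consider the CRN
\[
  (x_i^\pm)'=P_i^\pm-x_i^+x_i^-(P_i^++P_i^-),\qquad x_i^\pm(0)=0 .
\]
While its solution exists, $\bx(0)+\bx^+-\bx^-=\bx$ by uniqueness, so
$|x_i^+-x_i^-|\le C$ for a constant $C$. Whenever
$(x_i^++x_i^-)^2\ge C^2+2$, we have $2x_i^+x_i^-\ge1$, and so
\[
  (x_i^++x_i^-)'=(P_i^++P_i^-)(1-2x_i^+x_i^-)\le0 .
\]
The solution is therefore bounded and exists for all time. Add two species,
both starting at zero, with the CRN equations
\[
  \rho'=1-\big(x_1(0)+x_1^+-x_1^-\big)\rho,\qquad m'=1-\rho m .
\]
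If $v'=1-\gamma v$ and $\gamma(t)\to\gamma_\infty>0$, then
$v\to1/\gamma_\infty$, by l'H\^opital's rule for $(v\Gamma)/\Gamma$ with
$\Gamma=\exp\int_0^t\gamma$. Hence $\rho\to1/\alpha$ and $m\to\alpha$, and
both are bounded. Multiplying all right-hand sides by one positive integer
clears the denominators and only rescales time.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
We have proved the equivalence of LPPs, GPACs, and CRNs by storing each
variable as the mean of a bit. Since we write down a transition function
directly, its balance equation is automatically quadratic, conservative, and
correctly signed. The only thing left to verify is that a curve of product
distributions solves it. The translation is also purely symbolic. It needs
no bound on the variables, which removes an obstacle to implementation noted
in \cite{HH22}, and it needs no rational between $\alpha$ and $1$, as the
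filter of \cite{Ripple} does.

The short proof does not give small protocols.
Construction~\ref{con:protocol} has $2K|A|\,2^{|A|}$ states, where
$|A|=(n+1)(d+2)$. How few states suffice for a one-way protocol? We also
mark half of all states, so the construction does not answer the question of
\cite{HH22} whether one marked state is enough.

Lastly, independence is exact only in the population limit. It would be
useful to know how long it approximately survives among $N$ agents, and how
many digits of $\alpha$ can be read in that time.

\begin{thebibliography}{99}

\bibitem{AG12}
M.~Albenque and L.~Gerin.
On the algebraic numbers computable by some generalized Ehrenfest urns.
\emph{Discrete Mathematics and Theoretical Computer Science}, 14(2), 2012.

\bibitem{AAEGR17}
D.~Alistarh, J.~Aspnes, D.~Eisenstat, R.~Gelashvili, and R.~L. Rivest.
Time-space trade-offs in population protocols.
In \emph{SODA}, 2017.

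\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing}, 20(4):279--304, 2007.

\bibitem{BFK12}
O.~Bournez, P.~Fraigniaud, and X.~Koegler.
Computing with large populations using interactions.
In \emph{MFCS}, 2012.

\bibitem{CH26}
H.-L. Chen and X.~Huang.
Bounded analog complexity.
arXiv:2607.12234, 2026.

\bibitem{Ripple}
H.-L. Chen and X.~Huang.
Ripple: An open, AI-formalized Lean~4 framework for computing with CRNs.
arXiv:2607.13531, 2026.

\bibitem{GC03}
D.~S. Gra\c{c}a and J.~F. Costa.
Analog computers and recursive functions over the reals.
\emph{Journal of Complexity}, 19(5):644--664, 2003.

\bibitem{HT81}
V.~H\'ars and J.~T\'oth.
On the inverse problem of reaction kinetics.
In \emph{Qualitative Theory of Differential Equations}, Colloquia
Mathematica Societatis J\'anos Bolyai 30, 1981.

\bibitem{HH22}
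X.~Huang and R.~N. Huls.
Computing real numbers with large-population protocols having a continuum of
equilibria.
In \emph{DNA 28}, LIPIcs 238, pages 7:1--7:22, 2022. arXiv:2206.06594.

\bibitem{HKL19}
X.~Huang, T.~H. Klinge, and J.~I. Lathrop.
Real-time equivalence of chemical reaction networks and analog computers.
In \emph{DNA 25}, pages 37--53, 2019.

\bibitem{KO94}
M.~S. Keane and G.~L. O'Brien.
A Bernoulli factory.
\emph{ACM Transactions on Modeling and Computer Simulation}, 4(2):213--219,
1994.

\bibitem{KLS23}
J.~Koskela, K.~{\L}atuszy\'nski, and D.~Span\`o.
Bernoulli factories and duality in Wright--Fisher and Allen--Cahn models of
population genetics.
arXiv:2306.03539, 2023.

\bibitem{Kurtz72}
T.~G. Kurtz.
The relationship between stochastic and deterministic models for chemical
reactions.
\emph{Journal of Chemical Physics}, 57(7):2976--2978, 1972.

\bibitem{Shannon41}
C.~E. Shannon.
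Mathematical theory of the differential analyzer.
\emph{Journal of Mathematics and Physics}, 20:337--354, 1941.

\bibitem{vN51}
J.~von Neumann.
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38,
1951.

\end{thebibliography}
\end{document}
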